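\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ind}{ind}
\def\geom{{\rm geom}}
\def\arith{{\rm arith}}
\def\Bsum{B_{\rm sum}}
\def\Bdiag{B_{\rm diag}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}

\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

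\begin{document}

\title{Profinite iterated monodromy groups\\
arising from morphisms of arbitrary degree\\
with symmetric monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink determined the geometric and arithmetic iterated monodromy groups of every quadratic morphism with an infinite postcritical orbit. We solve the same problem in each degree $d\ge3$, for all tamely ramified morphisms with monodromy group~$S_d$ and with arbitrary relations between the critical orbits. For $d\ge5$ the postcritical orbit may also be finite. The groups are cut out by explicit linear conditions modulo~$2$, and in degrees $3$ and $4$ sometimes also modulo~$3$. The geometric group is of finite type, we compute its Hausdorff dimension, and its index in the arithmetic group is at most~$2$. For infinite postcritical orbits, the ramification portrait determines the geometric group in every degree except~$4$, where we give a counterexample.
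\end{abstract}

\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

Let $f$ be a rational function of degree $d\ge2$ over a field $k$ of characteristic $\not=2$. Write $C\subset\BP^1(\bar k)$ for its set of critical points and $P:=\bigcup_{n\ge1}f^n(C)$ for its postcritical orbit. The \emph{portrait} of $f$ is the set $C\cup P$ together with the self-map induced by $f$ and the local degrees~$e_u$. The iterated preimages of a transcendental point $t$ form a regular rooted $d$-ary tree~$T$. The absolute Galois groups of $\bar k(t)$ and $k(t)$ act on it through the \emph{geometric} and \emph{arithmetic iterated monodromy groups} $G^\geom\subset G^\arith\subset W:=\Aut(T)$.

For $d=2$ and $P$ infinite, Pink \cite{Pink} found both groups. He showed that $G^\geom=W$ unless the two critical points have the same image under some~$f^{r+1}$. For the least such $r$, the group $G^\geom$ is then conjugate to an explicit group $G(r)$ of Hausdorff dimension $1-2^{-r}$. In all cases $G^\geom$ depends only on the portrait, and $[G^\arith:G^\geom]\le2$.

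\medskip
We extend this theorem to all degrees. We keep two properties that are automatic for $d=2$: \emph{the morphism $f$ is tamely ramified and its geometric monodromy group is~$S_d$.} They hold, for instance, whenever $f$ has $2d-2$ distinct critical values.

The answer comes from linear algebra on the portrait. The finite subsets $S\subset\BP^1(\bar k)$ of even cardinality form an $\BF_2$-vector space under symmetric difference. Let $f_*S$ be the set of points with an odd number of preimages in~$S$, and let $f^*S$ be the set of points of odd local degree in $f^{-1}(S)$. Let $\delta$ be the set of critical values whose local monodromy is an odd permutation. Put
$$X_0:=0,\qquad X_{n+1}:=\BF_2\delta+f_*X_n+(f^*)^{-1}(X_n),\qquad X:=\textstyle\bigcup_n X_n.$$
Sets of the form $f^*S$ are called \emph{balanced}. In degree $4$ there is one further coset of balanced sets, which comes from the double cover $\GL_2(\BF_3)\to S_4$; its members are called \emph{exotic}. Let $r_1<r_2<\ldots$ be the indices $n$ for which $X_n\setminus X_{n-1}$ contains a balanced set. Put $\ell:=\infty$ if $X$ contains an exotic set, and $\ell:=\dim X\le\infty$ otherwise.

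Suppose that $d\ge5$, or that $d\in\{3,4\}$ and $P$ is infinite. We prove the following.
\begin{enumerate}
\item[$\bullet$] The groups $G^\geom$ and $G^\arith$ are given by an explicit recursion. It imposes parity conditions read off from the spaces~$X_n$, and $\beta$ linear conditions modulo~$3$. Here $\beta=0$ for $d\ge5$, while $\beta\in\{0,1\}$ for $d=3$ and $\beta\in\{0,1,3\}$ for $d=4$: see Theorem \ref{Main}.

\item[$\bullet$] There are at most three indices~$r_i$. The group $G^\geom$ is of finite type and has Hausdorff dimension
$$1-\frac{\bigl(d^{-\ell}+(d-1)\sum_i d^{-r_i}\bigr)\log2+\beta d^{-1}\log 3}{\log d!}\ :$$
see Theorem \ref{Hausdorff}. Pink's value $1-2^{-r}$ is this expression for $d=2$, $\ell=\infty$, $r_1=r$ and $\beta=0$.

\item[$\bullet$] We have $[G^\arith:G^\geom]\le2$, and the constant field is explicit: see Theorem \ref{Arith}.

\item[$\bullet$] If $d\not=4$, the portrait determines $G^\geom$ up to conjugacy: see Theorem \ref{Portrait}. Both restrictions are needed. The statement is false for $d=4$ with $P$ infinite, and for $d=3$ with $P$ finite: see Examples \ref{ExQuartic} and \ref{ExLattes}.

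\item[$\bullet$] We give a necessary and sufficient condition on the portrait for $G^\geom=W$: see Theorem \ref{Full}.
\end{enumerate}
The results also hold for $d\in\{3,4\}$ and finite $P$ if $\delta$ is not balanced. We do not determine the groups for the remaining postcritically finite maps of these two degrees, nor for maps whose monodromy group is smaller than~$S_d$.

\medskip
The closest earlier work is that of Juul \cite{Juul}, which builds on Benedetto et al.\ \cite{BDN} and Bouw--Ejder--Karemaker \cite{BEK}. Under a hypothesis on the signs occurring in the level stabilizers, she identifies the two groups and obtains the Hausdorff dimension and the bound $2$ for the index. Her hypothesis forces $X$ to contain no nonzero balanced set, so in her setting there are no~$r_i$ and $\beta=0$. The groups arising in that case are hers. We remove the hypothesis and find all the further groups, which include the analogues of Pink's~$G(r)$.

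Zhu \cite{Zhu} proves the finite type property for tame polynomials, with any monodromy group, all of whose finite critical points have infinite orbits. Hlushchanka--Lukina--Wardell \cite{HLW} treat a class of postcritically finite cubic polynomials and ask in their Problem 1.11 whether the portrait determines $G^\geom$ for postcritically finite maps. Sufficient conditions for $G^\geom=W$ are in \cite{JKMT} and \cite{Kadets}. For $d\ge5$ one step of our proof excludes a second decomposition of $f\circ f$. The role of such decompositions is explained by K\"onig--Neftin--Rosenberg \cite{KNR}, who settle this step for polynomials; Pakovich \cite{Pakovich} excludes them for maps with $2d-2$ critical values.

\section{Symmetric monodromy}

From now on $f$ is tamely ramified of degree $d\ge3$ with geometric monodromy group~$S_d$. Passing to the perfect closure does not change the Galois groups, so we assume that $k$ is perfect. Subsections \ref{Setup} to \ref{Groups} construct an upper bound for the iterated monodromy group. Subsections \ref{Induction} to \ref{Small} show that it is attained, and the last three subsections draw the conclusions.

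\subsection{Setup and basic properties}
\label{Setup}

Let $T$ be the tree of words in the letters $1,\dots,d$, and let $W_n$ be the automorphism group of its truncation at level~$n$. For $\pi\in S_d$ and $g_i\in W_n$, the element $\pi(g_1,\dots,g_d)\in W_{n+1}$ sends a word $iw$ to $\pi(i)g_i(w)$. Signs are written additively, with values in~$\BF_2$.

Let $\Omega$ be a separable closure of $k(t)$, and put $\Pi:=\Gal(\Omega/k(t))$ and $\Pi^\geom:=\Gal(\Omega/\bar k(t))$. Let $x_1,\dots,x_d$ be the preimages of~$t$. An element $\gamma\in\Pi$ permutes them by some $\pi_\gamma\in S_d$. Let $\Pi_i$ be the stabilizer of $x_i$ and $\Pi^1:=\bigcap_i\Pi_i$. Each $\Pi_i$ is a maximal subgroup of $\Pi$ which is not normal.

A \emph{frame} is a family of $\bar k$-automorphisms $\lambda_i$ of $\Omega$ with $\lambda_i(t)=x_i$. It identifies the word $i_1\dots i_n$ with the preimage $\lambda_{i_1}\cdots\lambda_{i_n}(t)$. Then $\gamma$ acts on $T$ as $\pi_\gamma(\gamma_1,\dots,\gamma_d)$, with the \emph{sections}
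$$\gamma_i:=\lambda_{\pi_\gamma(i)}^{-1}\,\gamma\,\lambda_i\in\Pi .$$
The map $\gamma\mapsto\gamma_i$ is an isomorphism $\Pi_i\to\Pi$. Replacing each $\lambda_i$ by $\lambda_iu_i$ with $u_i\in\Pi^\geom$ replaces $\gamma_i$ by $u_{\pi_\gamma(i)}^{-1}\gamma_iu_i$. Let $G=G^\arith$ and $G_n$ be the images of $\Pi$ in $W$ and~$W_n$. Everything we prove applies with $\bar k$ in place of~$k$; the resulting objects carry the superscript `geom' when both are in use.

\medskip
Let $V$ be the set of critical values. For $w\in\BP^1(\bar k)$ put $\ind(w):=d-|f^{-1}(w)|$, so that $\sum_w\ind(w)=2d-2$. Let $b_w\in\Pi^\geom$ be an element of an inertia group at $w$ which generates its tame quotient. The cycles of $\pi_{b_w}$ correspond to the points $u\in f^{-1}(w)$ and have the lengths~$e_u$. The section of $b_w^{e_u}$ at a letter in the cycle of $u$ is a possible choice of~$b_u$, and $b_u$ acts trivially on $T$ if $u\notin P$. By \cite[XIII, Cor.\ 2.12]{SGA1}, the group of a tame Galois covering of $\BP^1_{\bar k}$ is generated by suitable inertia generators, one for each branch point, with product~$1$. We recall that a group is solvable if it is generated by four involutions with product~$1$, or by three elements with product $1$ whose orders $\nu_i$ satisfy $\sum1/\nu_i=1$.

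\medskip
Let $E:=\Hom(\Pi,\BF_2)=k(t)^\times/k(t)^{\times2}$ be the space of continuous quadratic characters. It contains the discriminant $\delta\colon\gamma\mapsto\sgn\pi_\gamma$. Substitution of $f$ and the norm along $f$ define endomorphisms $f^*$ and $f_*$ of~$E$, which satisfy
$$(f^*\chi)(\gamma_i)=\chi(\gamma)\ \ \hbox{for $\gamma\in\Pi_i$,}\qquad\quad (f_*\chi)(\gamma)=\textstyle\sum_i\chi(\gamma_i)\ \ \hbox{for $\gamma\in\Pi$.}$$
We have $f_*f^*=d$. The map $f^*$ is injective, because $\Pi_1$ lies in no subgroup of index~$2$. We identify a character in $E^\geom$ with its set of branch points; then $\delta$, $f_*$ and $f^*$ have the meaning given in the introduction. The kernel of $E\to E^\geom$ consists of the \emph{constants} $k^\times/k^{\times2}$.

\subsection{Balanced characters}
\label{Balanced}

For $\chi\in E$ let $\chi^{(i)}$ be the character $\gamma\mapsto\chi(\gamma_i)$ of~$\Pi^1$. Conjugation by $\Pi$ permutes these $d$ characters through~$S_d$. We call $\chi$ \emph{balanced} if they are all equal. The balanced characters form a subspace $I\supset f^*E$. Those outside $f^*E$ are called \emph{exotic}.

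\begin{Lem}\label{Basic}
Let $\chi,\theta\in E$.
\begin{enumerate}
\item[(a)] If $\chi^{(i)}=\theta^{(j)}$ for some $i\not=j$, then $\chi$ is balanced.
\item[(b)] If $\chi^{(1)}=\theta|_{\Pi^1}$, then $\chi=f^*\theta$ or $\chi=f^*(\theta+\delta)$.
\item[(c)] The character $\chi$ is balanced if and only if its image in $E^\geom$ is balanced.
\end{enumerate}
\end{Lem}

\begin{Proof}
In (a), conjugation by an element which fixes $j$ and moves $i$ shows that two of the $\chi^{(m)}$ agree. By double transitivity all of them agree. In (b), the character $\gamma\mapsto\chi(\gamma_1)+\theta(\gamma)$ of $\Pi_1$ factors through $S_{d-1}$, so it is $0$ or the restriction of~$\delta$. For (c), suppose that the image of $\chi$ is balanced. Then for $i\not=j$ the character $\chi^{(i)}+\chi^{(j)}$ factors through $\Gal(\bar k/k)$. It is therefore invariant under conjugation by $\Pi^\geom$, and so independent of $(i,j)$. Summing over the three pairs in $\{1,2,3\}$ shows that it is zero.
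\end{Proof}

For $d=4$ fix vectors $v_1,\dots,v_4$ spanning the four lines in $\BF_3^2$. This identifies $S_4$ with $\GL_2(\BF_3)/\{\pm1\}$. For a lift $\tilde\pi$ of $\pi\in S_4$ write $\tilde\pi v_i=(-1)^{z_i}v_{\pi(i)}$. The class $z(\pi)$ of $(z_1,\dots,z_4)$ modulo the constant vectors depends only on~$\pi$, and $z$ is a cocycle with values in $\BF_2^4/\BF_2$.

For any $d$ and any $\chi\in I$, the map $\gamma\mapsto(\chi(\gamma_i))_i$ induces a cocycle $z_\chi\colon S_d\to\BF_2^d/\BF_2$.

\begin{Prop}\label{Exotic}
A balanced character $\chi$ is exotic if and only if $z_\chi$ is not a coboundary. In that case $d=4$, the cocycle $z_\chi$ is cohomologous to~$z$, and $f_*\chi=\delta$. In particular $[I:f^*E]\le2$.
\end{Prop}

\begin{Proof}
If $z_\chi$ is a coboundary, then $\chi(\gamma_i)=y_{\pi_\gamma(i)}+y_i+\theta(\gamma)$ for some $y\in\BF_2^d$ and a function~$\theta$. This $\theta$ is a character, and $\chi=f^*\theta$. Conversely, write $\lambda_i=c_i\lambda_1$ with $c_i\in\Pi^\geom$. Then
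\begin{equation}\label{Pull}
(f^*\theta)(\gamma_i)=\theta(c_{\pi_\gamma(i)})+\theta(c_i)+\theta(\gamma),
\end{equation}
so $z_{f^*\theta}$ is a coboundary.

Any cocycle $S_d\to\BF_2^d/\BF_2$ defines a central extension $\tilde S\subset\BF_2\wr S_d$ of $S_d$ by~$\BF_2$. It splits if and only if the cocycle lifts to~$\BF_2^d$. By Shapiro's lemma $H^1(S_d,\BF_2^d)$ is generated by $\sgn\cdot(1,\dots,1)$, so this happens if and only if the cocycle is a coboundary.

The extension always splits over the stabilizer of a letter. Hence lifts of transpositions are involutions, and for $d\ge5$ lifts of disjoint transpositions commute. Choose lifts $s_j$ of the transpositions $(j,j+1)$ successively so that each $s_js_{j+1}$ has order~$3$. They satisfy all the Coxeter relations, except possibly $[s_1,s_3]=1$ when $d=4$. That commutator depends additively on the cocycle. Thus $H^1(S_d,\BF_2^d/\BF_2)$ is zero for $d\not=4$ and has order at most $2$ for $d=4$. The class of $z$ is nonzero, because double transpositions lift to elements of order $4$ in $\GL_2(\BF_3)$.

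An exotic $\chi$ therefore comes from a lift $\Pi\to\GL_2(\BF_3)$, and $f_*\chi$ comes from the character $\sum z_i$ of $\GL_2(\BF_3)$. This character is nonzero on ${\rm diag}(1,-1)$. So it is the unique nontrivial one, namely the sign.
\end{Proof}

Define the increasing sequence of subspaces $X_n\subset E$ and their union $X$ by
\begin{equation}\label{Xn}
X_0:=0,\qquad X_{n+1}:=\BF_2\delta+f_*X_n+(f^*)^{-1}(X_n).
\end{equation}
Define $\ell$ and the $r_i$ from these spaces as in the introduction. The linear relations between the sections are recorded by
$$R_n:=\bigl\{(\chi_1,\dots,\chi_d)\in X_n^d\bigm|\textstyle\sum_i\chi_i^{(i)}=0\bigr\}.$$
Let $Z_n\subset X_n^d$ consist of all vectors $(\chi+\xi_1,\dots,\chi+\xi_d)$ with $\chi\in X_n$ and $\xi_i\in X_n\cap I$. The character of $\Pi^1$ attached to such a vector is
\begin{equation}\label{ZChar}
f_*\chi|_{\Pi^1}+\xi^{(1)},\qquad\hbox{where }\ \xi:=\textstyle\sum_i\xi_i.
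\end{equation}

\begin{Prop}\label{Linear}
\begin{enumerate}
\item[(a)] We have $R_n\subset Z_n$. The $A_d$-invariants of $X_n^d/R_n$ are $Z_n/R_n$, and $S_d$ acts trivially on them.
\item[(b)] A character in $E$ lies in $X_{n+1}$ if and only if its restriction to $\Pi^1$ has the form (\ref{ZChar}).
\item[(c)] We have $\dim X_n=\min(n,\dim X)$. If $X$ contains an exotic character, then $X$ is finite.
\item[(d)] The dimension of $R_n$ is $(d-1)\dim(X_n\cap I)$ for $n<\ell$, and one more than that for $n\ge\ell$.
\end{enumerate}
\end{Prop}

\begin{Proof}
If $(\chi_1,\dots,\chi_d)\in R_n$, adding its image under the transposition $(i,j)$ shows that $\chi_i+\chi_j$ is balanced. Thus $R_n\subset Z_n$. If a vector is fixed modulo $R_n$ by the $3$-cycle $(i,j,m)$, then $Z_n$ contains a vector having the entries $\chi_i+\chi_m$ and $\chi_j+\chi_m$. So again $\chi_i+\chi_j$ is balanced. As (\ref{ZChar}) is invariant under~$S_d$, we obtain (a). Assertion (b) follows from Lemma \ref{Basic} (b) and the definition (\ref{Xn}).

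Put $y_n:=\dim(X_n\cap I)$. Let $s_n:=1$ if $X_n$ contains an exotic character, and $s_n:=0$ otherwise. Restriction to $\Pi^1$ embeds $X_{n+1}/\BF_2\delta$ into $Z_n/R_n$. By Lemma \ref{Basic} (b) and Proposition \ref{Exotic} the image has codimension~$s_n$. Since $\dim Z_n=\dim X_n+(d-1)y_n$, we get
$$\dim R_n=(d-1)y_n+\bigl(1+\dim X_n-\dim X_{n+1}-s_n\bigr).$$
The bracket is nonnegative, because $R_n$ contains all vectors in $(X_n\cap I)^d$ with sum zero. So $\dim X_{n+1}\le\dim X_n+1-s_n$. Once $X_{n+1}=X_n$, the sequence is stationary. This gives (c) and~(d).
\end{Proof}

\subsection{The groups $\Gamma_n$}
\label{Groups}

\begin{Lem}\label{Frame}
There is a frame such that, over both $k$ and~$\bar k$:
\begin{enumerate}
\item[(a)] $(f^*\chi)(\gamma_i)=\chi(\gamma)$ for all $\chi\in E$, all $\gamma\in\Pi$ and all~$i$;
\item[(b)] $z_\chi=z$ for all exotic~$\chi$.
\end{enumerate}
\end{Lem}

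\begin{Proof}
As $A_d$ is transitive, we can take the $c_i$ in (\ref{Pull}) in the commutator subgroup of $\Pi^\geom$. This gives (a). Then $z_\chi$ is the same for all exotic~$\chi$. Given an exotic $\chi\in E^\geom$, there is by duality an element $u\in\Pi^\geom$ with $\chi(u)=1$ which is killed by $f^*E^\geom$. Replacing some of the $\lambda_i$ by $\lambda_iu$ preserves (a) and changes $z_\chi$ by any prescribed coboundary.
\end{Proof}

Fix such a frame. For $d\le4$ fix a surjection from $S_d$ to the group $S_3$ of affine transformations of~$\BF_3$, and write it as $\pi\mapsto(y\mapsto\pm y+\tau(\pi))$. We evaluate $\tau$ on elements of $\Pi$ or $W_n$ through their action on level~$1$. Put
$$B:=\bigl\{(\tau(\gamma_i))_i\bigm|\gamma\in\Pi^1\cap\Pi^\geom\hbox{ with all }\delta(\gamma_i)=0\bigr\}\subset\BF_3^d.$$
For $d\ge5$ put $\tau:=0$ and $B:=\BF_3^d$. Let $\beta$ be the codimension of~$B$. Until the end of Subsection \ref{Induction} we assume that
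\begin{equation}\label{Adm}
B=\BF_3^d,\quad\hbox{or}\quad\delta=f^*\delta'\hbox{ for some $\delta'\in E$ which differs from $\delta$ on $\Pi^\geom$.}
\end{equation}
By Lemma \ref{Basic} (c) and Proposition \ref{Exotic} this condition can be checked over~$\bar k$.

\begin{Lem}\label{Frame3}
In the second case of (\ref{Adm}) the space $B$ is stable under permutation of the coordinates. In both cases the frame can be chosen so that, in addition, $(\tau(\gamma_i))_i\in B$ for all $\gamma\in\Pi$.
\end{Lem}

\begin{Proof}
We may assume that $d\le4$ and that the second case holds. The group $\Pi$ acts affinely on $\BF_3^d$ through $S_3\wr S_d$. By Lemma \ref{Frame} (a) the linear part of $\gamma$ is $(-1)^{\delta'(\gamma)}\pi_\gamma$. The linear parts of $\Pi^\geom$ fill out $\{\pm1\}\times S_d$, and its group of translations is~$B$. So $B$ is stable, and $\Pi^\geom$ acts on the affine space $\BF_3^d/B$ through $\{\pm1\}\times S_d$. The central element $-1$ has a unique fixed point there. This is then the unique fixed point of $\Pi^\geom$, hence it is fixed by~$\Pi$. We move it to the origin by changing the frame by elements $u_i$ of the commutator subgroup of~$\Pi^\geom$. This does not affect Lemma \ref{Frame}.
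\end{Proof}

We now define subgroups $\Gamma_n\subset W_n$ with bilinear pairings $\langle\ ,\ \rangle\colon X_n\times\Gamma_n\to\BF_2$. Put $\Gamma_0:=1$. Let $\Gamma_{n+1}$ consist of all $g=\pi(g_1,\dots,g_d)$ with $g_i\in\Gamma_n$ for which there is a linear form $\langle\ ,g\rangle$ on $X_{n+1}$ such that
\begin{equation}\label{Gamma}
\left\{\begin{array}{ll}
\langle\delta,g\rangle=\sgn\pi, & \\[3pt]
\langle f_*\chi,g\rangle=\sum_i\langle\chi,g_i\rangle & \hbox{for all $\chi\in X_n$,}\\[3pt]
\langle\chi,g\rangle=\langle f^*\chi,g_i\rangle & \hbox{for all $i$ and all $\chi$ with $f^*\chi\in X_n$,}\\[3pt]
(\langle\chi,g_i\rangle)_i\in z(\pi) & \hbox{for all exotic $\chi\in X_n$,}\\[3pt]
(\tau(g_i))_i\in B & \hbox{if $n\ge1$.}
\end{array}\right\}
\end{equation}
The form is unique by (\ref{Xn}), and the last two lines are vacuous for $d\ge5$. The conditions are preserved under products. For the last line this holds because, if $B\not=\BF_3^d$, the third line forces all $g_i$ to have the same sign on level~$1$.

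By induction, Lemmas \ref{Frame} and \ref{Frame3} show that $G_n\subset\Gamma_n$ and that $\langle\chi,\gamma\rangle=\chi(\gamma)$ for all $\chi\in X_n$ and $\gamma\in\Pi$. In particular $X_n$ consists of characters of~$G_n$. For $n\ge1$ put
\begin{align*}
K_n&:=G_{n+1}\cap G_n^d,\\
K_n^\sharp&:=\bigl\{(g_i)_i\in G_n^d\bigm|(\tau(g_i))_i\in B\hbox{ and }\textstyle\sum_i\chi_i(g_i)=0\hbox{ for all }(\chi_i)_i\in R_n\bigr\}.
\end{align*}

\begin{Prop}\label{Tight}
If $K_n=K_n^\sharp$ for all $n\ge1$, then for all $n\ge1$ we have $G_n=\Gamma_n$ and
\begin{equation}\label{Order}
|G_{n+1}|=d!\cdot|G_n|^d\cdot2^{-\dim R_n}\cdot3^{-\beta}.
\end{equation}
\end{Prop}

\begin{Proof}
We have $G_1=S_d=\Gamma_1$. Suppose that $G_n=\Gamma_n$, and let $g=(g_i)_i\in\Gamma_{n+1}\cap G_n^d$. By (\ref{Gamma}) each balanced character in $X_n$ takes the same value on all~$g_i$. Take an element of $R_n\subset Z_n$, with $\chi$ and $\xi$ as in (\ref{ZChar}). Its value on $g$ is $\langle f_*\chi,g\rangle+\langle\xi,g_1\rangle$. By Lemma \ref{Basic} (b) we have $\xi=f^*f_*\chi$ or $\xi=f^*(f_*\chi+\delta)$, so this value is zero. Thus $g\in K_n^\sharp=K_n$. Since $G_{n+1}$ surjects onto~$S_d$, it follows that $G_{n+1}=\Gamma_{n+1}$.

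The common kernel of $X_n$ in $G_n$ surjects onto~$A_d$. Hence $K_n^\sharp$ has index $|R_n|\cdot3^\beta$ in~$G_n^d$, which gives (\ref{Order}).
\end{Proof}

\subsection{Induction over the levels}
\label{Induction}

For a finite group $H$ let $O^2(H)$ be the subgroup generated by the elements of odd order. It is the smallest normal subgroup whose quotient is a $2$-group, and it has no quotient of order~$2$. For $n\ge1$ put
$$M_n:=O^2(G_n),\qquad L_n:=O^2(K_n),\qquad L_n^\sharp:=\{(m_i)_i\in M_n^d\mid(\tau(m_i))_i\in B\}.$$
Then $L_n\subset K_n\cap M_n^d\subset L_n^\sharp$. Consider the following assertion, which is clear for $n=1$:
\begin{enumerate}
\item[($*_n$)] $M_n$ is the common kernel of the characters in~$X_n$.
\end{enumerate}

\begin{Lem}\label{Step}
If ($*_n$) holds and $L_n=L_n^\sharp$, then $K_n=K_n^\sharp$ and ($*_{n+1}$) holds.
\end{Lem}

\begin{Proof}
By ($*_n$) and the definition of~$R_n$, the groups $K_n\subset K_n^\sharp$ have the same image in $(G_n/M_n)^d$. Both meet $M_n^d$ in~$L_n$. So they are equal, and $K_n/L_n$ is dual to $X_n^d/R_n$.

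The image of $K_n$ in $G_{n+1}/M_{n+1}$ has index~$2$. It is a quotient of $K_n/L_n$ on which $A_d$ acts trivially, because $M_{n+1}$ surjects onto~$A_d$. By Proposition \ref{Linear} (a) it is central, so $G_{n+1}/M_{n+1}$ is abelian. For the same reason, any character $\theta\colon G_{n+1}/M_{n+1}\to\BQ/\BZ$ has the form (\ref{ZChar}) on~$\Pi^1$. That character of $\Pi^1$ extends to a quadratic character of~$\Pi_1$, which differs from $\theta|_{\Pi_1}$ by a character of~$S_{d-1}$. Thus $2\theta$ vanishes on~$\Pi_1$, and hence on~$\Pi$. Now Proposition \ref{Linear} (b) shows that $\theta\in X_{n+1}$.
\end{Proof}

We need two standard facts; compare Ribet \cite[\S3]{Ribet}.

\begin{Lem}\label{Goursat}
Let $M$ be a finite group, and let $L\subset M^d$ be a subgroup which surjects onto each factor.
\begin{enumerate}
\item[(a)] If $L$ does not surject onto the product of the factors $i$ and~$j$, there are surjections $\varphi,\varphi'$ from $M$ to a simple group with $\varphi(m_i)=\varphi'(m_j)$ for all $m\in L$.
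\item[(b)] If $L$ surjects onto all pairs of factors, it contains $N^d$, where $N$ is the last term of the lower central series of~$M$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Part (a) is Goursat's lemma. For (b) take $a_2,\dots,a_d\in M$. For each $j\ge2$ choose an element of $L$ with first entry $a_j$ and $j$-th entry~$1$. Their iterated commutator is $([a_2,\dots,a_d],1,\dots,1)$. The other factors are treated likewise.
\end{Proof}

Let $\Bsum\subset\BF_3^d$ be the subspace of vectors with sum zero, and $\Bdiag$ that of constant vectors.

\begin{Prop}\label{Ind}
Each of the following conditions implies ($*_n$) and $K_n=K_n^\sharp$ for all $n\ge1$.
\begin{enumerate}
\item[(A)] $d\ge5$ and $G_2\supset A_d^d$.
\item[(B)] $d\le4$ and $B\supset\Bsum$ and $\delta\notin f^*I$; or $d=4$ and $B=\Bsum$.
\item[(C)] $d\le4$ and all indices $[W_n:G_n^\geom]$ are prime to~$3$.
\end{enumerate}
\end{Prop}

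\begin{Proof}
By induction and Lemma \ref{Step} we may assume ($*_n$) and must show that $L_n=L_n^\sharp$. We drop the index $n$ from $K,L,L^\sharp,M$. The image of $K$ in a factor $G_n$ is normal, and the quotient by it is a quotient of $\Pi_i/\Pi^1\cong S_{d-1}$. If this image contains~$M$, then $L$ surjects onto~$M$. Note also that $M_{n+1}/L$ is an extension of $A_d$ by a $2$-group.

\medskip
\emph{Case (A).} We prove in the same induction that the kernel of $M\to A_d$ is the only maximal normal subgroup of~$M$. This is clear for $n=1$. It implies that $M$ is perfect and has no nontrivial quotient of order $\le(d-1)!$. Thus $L$ surjects onto each factor~$M$. Since $L$ surjects onto~$A_d^d$, Lemma \ref{Goursat} shows that $L=M^d$.

Consider a simple quotient of $M_{n+1}$. If the normal subgroup $M^d$ maps nontrivially to it, then the quotient is nonabelian and exactly one factor $M$ maps nontrivially. This is impossible, as $M_{n+1}$ permutes the factors transitively. So it is a quotient of $M_{n+1}/L$. It does not have order~$2$, hence it is the quotient~$A_d$.

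\medskip
\emph{Case (B).} The group $M$ is solvable and $M^{\rm ab}$ is a $3$-group. By ($*_n$) it is the direct sum of eigenspaces on which $G_n$ acts through $(-1)^\chi$, for $\chi\in X_n$. Write $M^{\rm ab}=Y\oplus Y'$, where $Y$ collects the eigenspaces with $\chi$ balanced and $Y'$ the others. We prove in the same induction that
\begin{equation}\label{Y}
\hbox{$\tau$ is injective on $Y$.}
\end{equation}
This is clear for $n=1$. It means that $Y\cong\BF_3$ with the character $\delta$ if $\delta$ is balanced, and $Y=0$ otherwise.

Suppose that the image of $K$ in a factor does not contain~$M$. Then $d=4$, and $G_n$ has a quotient $S_3$ with sign character $f^*\delta$. By (\ref{Y}) this forces $\delta=f^*\delta$, which is excluded by (B) and (\ref{Adm}). So $L$ surjects onto each factor~$M$. By the definition of $B$ it also surjects onto~$B$.

The group $L^\sharp$ contains $(\ker\tau|_M)^d$ and surjects onto all pairs of factors. As $\tau(M)$ is cyclic, the commutator subgroup of $L^\sharp$ is $[M,M]^d$. Hence $(L^\sharp)^{\rm ab}$ is $B\oplus Y'^d$ if $\delta$ is balanced, and $Y'^d$ otherwise. The group $K$ acts on it through an elementary abelian $2$-group. By Lemma \ref{Basic} (a) no character of $K$ occurs in two of the summands $B,Y',\dots,Y'$. The image of $L$ is stable under $K$ and surjects onto each summand. Therefore $L$ surjects onto $(L^\sharp)^{\rm ab}$.

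All simple quotients of $M$ are abelian. So Lemma \ref{Goursat} (a) shows that $L$, like~$L^\sharp$, surjects onto all pairs of factors. By Lemma \ref{Goursat} (b) it contains~$N^d$. The group $L^\sharp/N^d$ is nilpotent and $L$ surjects onto its abelianization. Thus $L=L^\sharp$.

Now ($*_{n+1}$) holds by Lemma \ref{Step}, and we prove (\ref{Y}) for $n+1$. Let $y\colon M_{n+1}\to\BQ/\BZ$ be a character on which $G_{n+1}$ acts through a balanced~$\theta$. As $\theta|_{\Pi^1}$ is invariant under~$S_d$, the character $y$ vanishes on~$Y'^d$. Suppose that $y|_L\not=0$. Then $\delta$ is balanced, $y$ is nonzero on~$B$, and $\theta|_{\Pi^1}=\delta^{(1)}$. Lemma \ref{Basic} (b) gives $\delta\in f^*I$, so $d=4$ and $B=\Bsum$. But then $M_{n+1}$ acts on $B$ by permuting the coordinates through~$A_4$, and this action has no invariant linear form. So $y|_L=0$. Hence $y$ factors through $A_d$ and is a multiple of~$\tau$.

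\medskip
\emph{Case (C).} The group $K$ contains a Sylow $3$-subgroup of $G_n^d$, which is a product of Sylow subgroups of the factors. The intersection of $K$ with a factor is normal in~$G_n$, so it contains all $3$-elements. These generate~$M$, whence $L=M^d$.
\end{Proof}

\subsection{Degree at least five}
\label{Large}

In this subsection we take $k=\bar k$.

\begin{Prop}\label{LevelTwo}
If $d\ge5$, then $G_2\supset A_d^d$.
\end{Prop}

\begin{Proof}
Suppose not. As in case (A) above, $L_1\subset A_d^d$ surjects onto each factor. By Lemma \ref{Goursat} and double transitivity all these projections have the same kernel, so the first is an isomorphism $L_1\cong A_d$. Conjugation gives a homomorphism $\psi\colon\Pi\to\Aut(A_d)$ with $\psi(\gamma)=\pi_{\gamma_1}$ for $\gamma\in\Pi_1$. The subgroup $\psi^{-1}(S_d)$ has index at most $2$ and contains~$\Pi_1$, so $\psi(\Pi)=S_d$.

Let $g$ be the covering of degree $d$ with monodromy~$\psi$. Its pullback along $f$ is isomorphic to~$f$. Thus $f\circ f=g\circ h$, where $h$ is the pullback of $f$ along~$g$, and $g,h$ are tame rational functions of degree~$d$. Let $V'$ be the set of critical values of~$g$. Put $\sigma_w:=\pi_{b_w}$ and $\rho_w:=\psi(b_w)$. Write $\sim$ for equality of cycle types and $\cyc$ for the number of cycles. Then
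\begin{equation}\label{Types}
\sigma_u\sim\rho_{f(u)}^{\,e_u}\quad\hbox{for all $u$.}
\end{equation}
In particular $f(V)\subset V'$, and every unramified point above $V'$ lies in~$V$.

\medskip
A point $w\in V\setminus V'$ contributes $d\cdot\ind(w)$ to the total ramification $2d-2$ of~$h$. So $\epsilon:=|V\setminus V'|\le1$, and for such a point $\sigma_w$ is a transposition. Any point $w$ has at least $d-2\ind(w)$ unramified preimages. Hence
$$|V'|+\epsilon\ \ge\ |V|\ \ge\ d\,|V'|-2(2d-2-\epsilon).$$
This gives $|V'|\le4$. In the case of equality $V=V'$ and all four $\sigma_w$ are involutions, which is impossible as $S_d$ is not solvable. Since $S_d$ is not cyclic, we get $|V'|=3$. Then $|V|\le4<d$, so $V'\subset V$. The Riemann--Hurwitz formulas for $f$ and $g$ now read
\begin{equation}\label{RH}
\sum_{w\in V'}\cyc\sigma_w=d+2+\epsilon,\qquad\sum_{w\in V'}\cyc\rho_w=d+2.
\end{equation}

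For $w\in V'$ put $\nu_w:=\ord\rho_w$ and $n_w:=|f^{-1}(w)\setminus V|$. By (\ref{Types}) the local degrees at these $n_w$ points are multiples of~$\nu_w$, and by (\ref{RH}) we have $\sum n_w=d-1$. We claim that all $n_w>0$. Otherwise the orders $\nu\le\nu'$ at the other two points satisfy $\lfloor d/\nu\rfloor+\lfloor d/\nu'\rfloor\ge d-1$. As $S_d$ is not dihedral, we have $\nu'\ge3$. This forces $d=6$, with the cycle types $(2,2,2)$ and $(3,3)$ for~$f$ at these two points. An outer automorphism turns these two generators of $S_6$ into a transposition and a $3$-cycle, which cannot generate~$S_6$. The claim follows.

\medskip
Thus $\nu_u\mid\ord\sigma_u\mid\nu_{f(u)}$ for all $u\in V'$. Along a periodic orbit in $V'$ all these numbers are therefore equal. For periodic $u\in V'$, formula (\ref{Types}) then shows that $e_u$ is prime to $\nu_{f(u)}=\ord\sigma_{f(u)}$. As $e_u$ also divides this number, we get
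\begin{equation}\label{Per}
e_u=1\quad\hbox{and}\quad\sigma_u\sim\rho_{f(u)}\quad\hbox{for all periodic $u\in V'$.}
\end{equation}

Next we show that $\cyc\sigma_w\le\cyc\rho_w$ for all nonperiodic $w\in V'$. If $w$ has at most one preimage in~$V$, then $\cyc\sigma_w\le\lceil d/\nu_w\rceil\le\cyc\rho_w$. Otherwise, since $V'$ contains a periodic point, $w$ has exactly two preimages in~$V$, and one of them is the point of $V\setminus V'$. Then a power of $\rho_w$ is a transposition. So $\rho_w$ has one cycle of length~$2$, and its other cycles have odd lengths $\le\nu_w/2$. Therefore
$$\cyc\rho_w\ \ge\ 1+2(d-2)/\nu_w\ \ge\ 1+2n_w\ \ge\ n_w+2\ =\ \cyc\sigma_w.$$
Together with (\ref{RH}) and (\ref{Per}) these inequalities imply that $\epsilon=0$. So $V=V'$.

\medskip
Suppose that $V$ contains a nonperiodic point. Then there is such a point $u$ for which $w:=f(u)$ is periodic. By (\ref{Per}) the permutation $\rho_w$ has a fixed point, and hence so does~$\sigma_u$. This gives a point of $V$ above~$u$. So $V$ consists of that point, of~$u$, and of $w=f(w)$. Now $\rho_w\sim\sigma_w$ has a fixed point and a further cycle of length~$e_u$. By (\ref{Types}) the permutation $\sigma_u$ has at least two fixed points, although only one point of $V$ lies above~$u$.

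Hence all three points of $V$ are periodic. Each $\sigma_w$ then has one fixed point and $n_w$ cycles of length~$\nu_w$. The equation $\sum n_w=d-1$ becomes $\sum1/\nu_w=1$. So $S_d$ is solvable, a contradiction.
\end{Proof}

\subsection{Degrees three and four}
\label{Small}

Now let $d\le4$. We work over~$\bar k$, except at the end of the proof of Proposition \ref{Cases}. We say that a critical value has \emph{type} $(2)$, $(3)$, $(2,2)$ or $(4)$, according to the nontrivial cycles of its local monodromy. The set $\delta$ consists of the critical values of the types $(2)$ and~$(4)$. The only subspaces of $\BF_3^d$ stable under $S_d$ are $0$, $\Bdiag$, $\Bsum$ and~$\BF_3^d$.

\begin{Lem}\label{Wander}
If $P$ is infinite and there is a critical value $v$ of type $(3)$ with $f(V\setminus\{v\})\subset V$, then condition (C) holds.
\end{Lem}

\begin{Proof}
The points $f^n(v)$ for $n\ge1$ are distinct and lie outside~$V$, as $P$ would otherwise be finite. So $f^n$ is unramified above $f^n(v)$, and $v$ is the only critical value in this fiber. Thus $b_{f^n(v)}$ acts on level $n+1$ as a single $3$-cycle on the children of one vertex. As $G$ is transitive on level~$n$, the kernel of $G_{n+1}\to G_n$ has order divisible by~$3^{d^n}$.
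\end{Proof}

\begin{Lem}\label{Conic}
Suppose that $\delta=f^*\delta'$ with $\delta'\not=\delta$ and $|\delta'|=2$.
\begin{enumerate}
\item[(a)] If $B\subset\Bdiag$, there is a point $w\notin\delta'$ such that every point above $w$ of local degree prime to $3$ is a critical value of type~$(3)$.
\item[(b)] If there is no critical value of type $(3)$, then $B=\Bsum$.
\end{enumerate}
\end{Lem}

\begin{Proof}
In (a), Lemmas \ref{Frame} and \ref{Frame3} show that all sections of $\gamma\in\Pi$ have the same image $\psi(\gamma)$ in~$S_3$. This defines a surjective homomorphism $\psi\colon G_2\to S_3$ with sign character~$\delta'$. A tame $S_3$-covering has more than two branch points, so $\psi(b_w)$ has order $3$ for some $w\notin\delta'$. For $u$ above $w$ the image of $b_u$ in $S_3$ is conjugate to $\psi(b_w)^{e_u}$. This proves (a).

In (b), the map $\gamma\mapsto\sum_i\tau(\gamma_i)$ is a homomorphism $\ker\delta'\to\BF_3$. It is unramified, because all inertia groups in $G_2$ are $2$-groups. The double covering defined by $\delta'$ has genus zero, so this homomorphism vanishes and $B\subset\Bsum$. By (a) we have $B\not\subset\Bdiag$, hence $B=\Bsum$.
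\end{Proof}

\begin{Prop}\label{Cases}
Suppose that $P$ is infinite or that $\delta$ is not balanced. Then (\ref{Adm}) holds. Moreover we have (B), or (C), or
\begin{enumerate}
\item[(D)] $d=4$ and $B=\Bdiag$ and $G^\arith=G^\geom$, and $K_n=K_n^\sharp$ for all $n\ge1$.
\end{enumerate}
For $d=3$ we have $B=\Bsum$ if $|V|=4$ and $\delta$ is balanced, and $B=\BF_3^3$ otherwise.
\end{Prop}

\begin{Proof}
Note that (C) implies $B=\BF_3^d$.

\medskip
\emph{Case 1: $\delta$ is not balanced.} The image of $K_1$ in each factor $S_d$ contains~$A_d$, since otherwise $d=4$ and $\delta=f^*\delta$. So $B$ surjects onto each coordinate. The group $\Pi^1$ acts on the coordinates through the distinct characters~$\delta^{(i)}$. Thus $B=\BF_3^d$, and (B) holds.

\medskip
In the remaining cases $P$ is infinite.

\medskip
\emph{Case 2: $d=3$ and $\delta=f^*\delta'$.} A point of $\delta'$ contributes one point to $\delta$ if it lies in~$V$, and three points otherwise. If there is a critical value of type $(3)$, then $|\delta|=2$. So $f(\delta)=\delta'\subset V$, and Lemma \ref{Wander} gives (C).

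Otherwise $\delta=V$ has four points. As $P$ is infinite, we have $f(V)=\delta'=\{v,w\}$ with $v\in V$ and $w\notin V$, and also $f(w)\notin V$. So $\delta'$ meets the unramified fiber above $f(w)$ without containing it, and is not balanced. By Lemma \ref{Conic} (b) we have $B=\Bsum$, and (B) holds.

\medskip
\emph{Case 3: $d=4$ and $\delta$ is exotic.} Then $f_*\delta=\delta$, so $f$ permutes~$\delta$. A lift of a double transposition to $\GL_2(\BF_3)$ has square~$-1$. Hence
\begin{equation}\label{TwoTwo}
\hbox{an exotic set contains both points above any critical value of type $(2,2)$.}
\end{equation}
As $f$ is injective on~$\delta$, this type does not occur. Choose $v\in V$ with an infinite orbit and with $f(v)\notin V$. The fiber above $f(v)$ contains one or two critical values, all of type~$(3)$. So $b_{f(v)}$ yields a vector in $B$ with one or two nonzero entries.

If there are two, at the places $i$ and~$j$, take $\gamma\in\Pi$ whose image in $\GL_2(\BF_3)$ fixes $v_i$ and negates~$v_j$. Then $\delta(\gamma_i)\not=\delta(\gamma_j)$, so conjugation by $\gamma$ changes the sign of exactly one entry. Thus $B$ always contains a vector with a single nonzero entry. Hence $B=\BF_3^4$, and (B) holds.

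\medskip
\emph{Case 4: $d=4$ and $\delta=f^*\delta'$.} A point of $\delta'$ contributes four points to $\delta$ if it is not in~$V$, two if it has type $(2)$ or~$(3)$, and none if it has type $(2,2)$ or~$(4)$. As $f^*$ is injective, at most one critical value is of the last kind. If there is one, then $|\delta|\le4$, and in any case $|\delta|\le6$. It follows that $|\delta'|=2$.

If there is no critical value of type $(3)$, the quotient $S_3$ of $G_1$ is branched only at~$\delta$. Then $|\delta|>2$, so $\delta'\not=\delta$. Lemma \ref{Conic} (b) gives $B=\Bsum$, and (B) holds.

Now let $v$ be a critical value of type~$(3)$. The types of the others cannot be $(2),(2),(3)$, because $|\delta|=2$ requires a point contributing nothing. So they are
$$(2),(2),(2),(2)\qquad\hbox{or}\qquad(2),(4)\qquad\hbox{or}\qquad(2),(2),(2,2).$$
In each case counting shows that $\delta'\subset V$, and hence $f(\delta)\subset V$. In the first two cases Lemma \ref{Wander} gives (C).

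In the third case write $V=\{a_1,a_2,v,c\}$ with $c$ of type $(2,2)$. Then $c\in\delta'$, so $\delta'\not=\delta$ and (\ref{Adm}) holds. The set $\delta'$ is not exotic, as (\ref{TwoTwo}) would give $f_*\delta'=0\not=\delta$. If $\delta'\in f^*E$, its two points lie above critical values. Then $f(c)\in V$, and Lemma \ref{Wander} gives (C). If $\delta'$ is not balanced and $B\supset\Bsum$, then (B) holds.

There remains the possibility $B\subset\Bdiag$. The point $w$ of Lemma \ref{Conic} (a) can then only be $v$ itself, and $v$ is a noncritical fixed point outside~$\delta'$. So we may assume that $\delta'=\{a_1,c\}$, and then $a_1,a_2$ are the two unramified points above~$a_1$. The orbit of $c$ is infinite and does not return to~$V$. Thus $P$ contains no critical point, and $b_{a_1},b_{a_2},b_v$ have the orders $2,2,3$ in~$G$.

Consider the closed normal subgroup $N:=\{g\in G\mid(g,1,1,1)\in G\}$. For $p=f^j(c)$ with $j\ge0$, the fiber above $f(p)$ is unramified and meets $P$ only in~$p$. The element $b_{f(p)}$ therefore shows that $b_p\in N$. So $G/N$ is branched at no more than three points, with orders dividing $2,2,3$, and has order at most~$6$. On the other hand, all sections of an element of $G$ have the same image in~$S_3$. Hence $N$ is contained in the kernel of $G\to S_3$, and so equal to it.

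With $\psi$ as in the proof of Lemma \ref{Conic}, the normal subgroup $\psi(\Pi^1)$ of $S_3$ contains an odd element, because $\delta'\notin\BF_2\delta$. So it is all of~$S_3$. Thus $B=\Bdiag$, and $K_n$ consists of all quadruples in $G_n^4$ whose entries have the same image in~$S_3$. This group contains~$K_n^\sharp$, so $K_n=K_n^\sharp$. By Lemmas \ref{Frame} and \ref{Frame3} the sections of every element of $G^\arith$ also have the same image in~$S_3$. By induction on $n$ we get $G_n^\arith=G_n^\geom$, and (D) holds.
\end{Proof}

\subsection{Iterated monodromy groups}
\label{Monodromy}

We return to arbitrary~$k$. Consider the hypothesis
\begin{equation}\label{Hyp}
\hbox{$P$ is infinite, \ or \ $d\ge5$, \ or \ $\delta$ is not balanced.}
\end{equation}

\begin{Thm}\label{Main}
Under (\ref{Hyp}) there is an identification of the tree of preimages with $T$ such that $G_n^\arith=\Gamma_n$ and $G_n^\geom=\Gamma_n^\geom$ for all~$n$, where these groups are defined by (\ref{Gamma}) over $k$ and~$\bar k$. Their orders are given by (\ref{Order}) and Proposition \ref{Linear} (d). We have $B=\BF_3^d$, or $d\le4$ and $B=\Bsum$, or $d=4$ and $B=\Bdiag$.
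\end{Thm}

\begin{Proof}
By Propositions \ref{LevelTwo} and \ref{Cases} we have (\ref{Adm}) and one of (A) to (D) over~$\bar k$. By Lemma \ref{Basic} (c) and Proposition \ref{Exotic} the same then holds over~$k$. Now apply Propositions \ref{Ind} and \ref{Tight}.
\end{Proof}

\begin{Thm}\label{Arith}
Assume (\ref{Hyp}) and put $m:=\dim X^\geom$. If $m=\infty$, then $G^\arith=G^\geom$. Otherwise the constants in $X_{m+1}$ are generated by one element $c\in k^\times$, and the algebraic closure of $k$ in the field of all iterated preimages of $t$ is $k(\sqrt c)$. In particular $[G^\arith:G^\geom]\le2$.
\end{Thm}

\begin{Proof}
We first show by induction that $X_n\to X_n^\geom$ is surjective. Suppose that $f^*S$ is the image of $\xi\in X_n$. As $f^*$ is injective, the set $S$ is stable under $\Gal(\bar k/k)$, so it is the image of some $\chi\in E$. Since $f^*$ fixes the constants, we can adjust $\chi$ by a constant so that $f^*\chi=\xi$. Then $\chi\in X_{n+1}$, as required.

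By Proposition \ref{Linear} (c) this map is bijective for $n\le m$. For finite $m$ we get $X_{m+1}=X_m+\BF_2c$ with a constant~$c$. As $f^*c=c$ and $f_*c=dc$, it follows that $X_{m+2}=X_{m+1}=X$.

It remains to see that $G_n^\arith/G_n^\geom$ is dual to the space of constants in~$X_n$. In case (D) both are trivial, because $X_n$ consists of characters of~$G_n$. In the other cases (\ref{Order}) shows that the quotient is a $2$-group, and the assertion follows from ($*_n$).
\end{Proof}

\begin{Thm}\label{Portrait}
If (\ref{Hyp}) holds and $d\not=4$, the conjugacy class of $G^\geom$ in $W$ depends only on the portrait of~$f$.
\end{Thm}

\begin{Proof}
If $f^*S\subset P$, each point of $S$ is a critical value or has a preimage in~$P$, so $S\subset P$. Thus $X^\geom$ consists of subsets of~$P$. The portrait determines $\delta$ and the action of $f_*$ on such subsets. For $S\subset P$ it also determines whether $f^*S\subset P$, and if so it determines~$f^*S$. Indeed, the local degrees in each fiber add up to~$d$, and all points outside $C\cup P$ are unramified. There are no exotic characters, and $B$ is determined by the last assertion of Proposition \ref{Cases}. So the portrait determines the groups~$\Gamma_n^\geom$.
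\end{Proof}

Call two critical points $c,c'$ with infinite orbits \emph{equivalent} if $f^n(c)=f^n(c')$ for some~$n$. Put $\delta_n:=f_*^{n-1}\delta\in E^\geom$, which is the divisor $\sum_{c\in C}(e_c-1)\,f^n(c)$ modulo~$2$. The next result does not assume (\ref{Hyp}).

\begin{Thm}\label{Full}
We have $G^\geom=W$ if and only if
\begin{enumerate}
\item[(a)] the sum of $e_c-1$ over some equivalence class is odd, and
\item[(b)] no nonzero linear combination of the $\delta_n$ has the form~$f^*S$.
\end{enumerate}
For even $d$ condition (b) follows from (a).
\end{Thm}

\begin{Proof}
We take $k=\bar k$. Condition (a) holds if and only if the union of the sets $\delta_n$ is infinite. The $\delta_n$ span a cyclic $\BF_2[f_*]$-module, so this is equivalent to their linear independence. In that case $f_*$ is injective on their span. For even $d$ this implies (b), because $f_*f^*=0$.

If (a) and (b) hold, then $P$ is infinite and $X_n$ has the basis $\delta_1,\dots,\delta_n$. By Proposition \ref{Linear} we have $X\cap I=0$ and all $R_n=0$. As $\delta$ is not balanced, we also have $\beta=0$. So $G=W$ by (\ref{Order}). Conversely, if $G=W$, then all $R_n=0$. By Proposition \ref{Linear} (d) the space $X$ is infinite and $X\cap I=0$. So $X$ is spanned by the~$\delta_n$, and (a) and (b) hold.
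\end{Proof}

\subsection{Size}
\label{Size}

In this subsection we take $k=\bar k$.

\begin{Lem}\label{Three}
We have $\dim(X\cap I)\le3$, and $\dim(X\cap I)\le2$ if $d\ge5$.
\end{Lem}

\begin{Proof}
Let $o_w$ be the number of preimages of $w$ of odd local degree. Let $S\subset P$ be any finite set of points for which all these preimages lie in~$P$. Put $P_m:=\bigcup_{j=0}^mf^j(V)$. Then
$$\sum_{w\in P_{m+1}}\bigl(|f^{-1}(w)\cap P_m|-1\bigr)=|P_m|-|P_{m+1}|\le0,$$
and only critical values can give negative terms. For large $m$ we deduce that
$$\sum_{w\in S}(o_w-1)\ \le\ |V\setminus S|\ \le\ 2d-2-\sum_{w\in S}\ind(w).$$
Since $2\ind(w)\ge d-o_w$, it follows that $\sum_{w\in S}(d+o_w-2)\le4d-4$.

If $d$ is even, all $o_w$ are even, and at most one is zero because $f^*$ is injective. Hence $|S|\le3$. If $d$ is odd, all $o_w\ge1$, so $|S|\le4$. Equality then forces $V=S$ with four involutions as local monodromy, and thus $d=3$. Finally, every element of $X\cap f^*E$ is the pullback of a set of this kind of even cardinality. So $\dim(X\cap f^*E)$ is at most $2$ for $d\ge4$ and at most $3$ for $d=3$. The lemma now follows from Proposition \ref{Exotic}.
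\end{Proof}

Recall that $G$ is \emph{of finite type} if, for some~$m$, it consists of all elements of $W$ whose sections at all vertices restrict to elements of~$G_{m+1}$.

\begin{Thm}\label{Hausdorff}
Under (\ref{Hyp}) the group $G^\geom$ is of finite type, and its Hausdorff dimension is
$$\lim_{n\to\infty}\frac{\log|G_n|}{\log|W_n|}\ =\ 1-\frac{\bigl(d^{-\ell}+(d-1)\sum_i d^{-r_i}\bigr)\log2+\beta d^{-1}\log 3}{\log d!}.$$
\end{Thm}

\begin{Proof}
By Lemma \ref{Three} and Proposition \ref{Linear} (d) there is $m\ge1$ such that $\dim R_n$ is constant for $n\ge m$. For these $n$, formula (\ref{Order}) gives $|G_{n+1}|/|G_n|=(|G_{m+1}|/|G_m|)^{d^{n-m}}$. The group of finite type defined by $G_{m+1}$ contains $G$ and agrees with it up to level $m+1$, and its successive quotients have at most these orders. So it equals~$G$.

Formula (\ref{Order}) also gives
$$\log\,[W_n:G_n]=\sum_{j=1}^{n-1}d^{\,n-1-j}\,(\dim R_j\cdot\log2+\beta\log3).$$
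Here $\dim R_j$ is given by Proposition \ref{Linear} (d), in which $\dim(X_j\cap I)$ is the number of $r_i\le j$. The result follows from $\sum_{j\ge r}d^{-1-j}=d^{-r}/(d-1)$ and $\log|W_n|=\frac{d^n-1}{d-1}\log d!$.
\end{Proof}

\begin{Rem}\label{Wild}
\rm If $d\ge5$ and $P$ is infinite, Theorems \ref{Main}, \ref{Arith} and \ref{Hausdorff} also hold for separable but wildly ramified~$f$ in characteristic $\not=2$. Only Proposition \ref{LevelTwo} needs a different proof. With $g$ and $h$ as there, choose $v\in V$ with $f(v)\notin V$. All $d$ points above $f(v)$ are critical values of $f$ with the same discriminant exponent, which must therefore be~$1$. Each of them which is not a critical value of $g$ contributes $d$ to the degree $2d-2$ of the different of~$h$. So at least $d-1$ of them are critical values of~$g$. Each of these has $d-2$ unramified preimages, which are further critical values of~$f$. This is impossible, as $d+(d-1)(d-2)>2d-2$.
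\end{Rem}

\subsection{Examples}
\label{Examples}

The first two examples show that the restrictions in Theorem \ref{Portrait} cannot be dropped.

\begin{Ex}\label{ExQuartic}
\rm By the Riemann existence theorem there is a quartic $f_0\in\BC(x)$ with critical values $0,\infty,w_3,w_4$ and branch cycles $(12),(12),(234),(243)$. Its monodromy group is~$S_4$. Lift both transpositions to the same involution in $\GL_2(\BF_3)$, and lift the $3$-cycles to elements of order~$3$. The product is still~$1$, so we obtain an exotic set on the source of~$f_0$. It is $\{u_0,u_\infty\}$, where $u_0$ and $u_\infty$ are the unramified points above $0$ and $\infty$ which belong to the eigenvalue~$-1$.

Let $u'_\infty$ be the other unramified point above~$\infty$. Neither $\{u_0,u'_\infty\}$ nor $\{u_\infty,u'_\infty\}$ is the pullback of a set of even cardinality. By Proposition \ref{Exotic} the set $\{u_0,u'_\infty\}$ is therefore not balanced.

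Let $g_1$ and $g_2$ be obtained from $f_0$ by coordinate changes on the source which move $(u_0,u_\infty)$, respectively $(u_0,u'_\infty)$, to $(0,\infty)$. Put $f_i:=s\cdot g_i$ over the field $\BC(s)$. For both maps $\delta=\{0,\infty\}$ consists of noncritical fixed points. For $j=3,4$ we have
$$f_i^n(sw_j)=g_i'(0)^n\,w_j\,s^{n+1}+O(s^{n+2}),$$
so these points are pairwise distinct and not critical. Thus $f_1$ and $f_2$ have isomorphic infinite portraits, and $X^\geom=\BF_2\delta$ for both. But $\delta$ is exotic for $f_1$ and not balanced for~$f_2$. In both cases $\beta=0$, by Cases 1 and 3 in the proof of Proposition \ref{Cases}. So $[W_2:G_2^\geom]$ is $8$ for $f_1$ and $2$ for~$f_2$. The Hausdorff dimensions are $1-\frac{3\log2}{4\log24}$ and $1-\frac{\log2}{4\log24}$.
\end{Ex}

\begin{Ex}\label{ExLattes}
\rm Consider the cubic Latt\`es maps induced modulo $\pm1$ by $\alpha=\sqrt{-3}$ on $\BC/\BZ[\sqrt{-3}]$ and by $\alpha=1+\sqrt{-2}$ on $\BC/\BZ[\sqrt{-2}]$. Both have monodromy group~$S_3$. In both cases $P$ consists of four noncritical points, which are the images of the $2$-torsion points and are simple critical values, and the map acts on $P$ as a transposition. So the portraits agree. But $G_2^\geom=\ker(\alpha^2)\rtimes\{\pm1\}$, and $\ker(\alpha^2)$ is $(\BZ/3\BZ)^2$ in the first case and $\BZ/9\BZ$ in the second.
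\end{Ex}

The remaining examples use Thurston's rigidity theorem \cite{DH}. It implies that, apart from the flexible Latt\`es maps, there are only countably many conjugacy classes of complex rational functions of a given degree with finite~$P$.

\begin{Ex}\label{ExOdd}
\rm Let $d$ be odd, let $\mu$ be the nonzero finite critical value of $p(x):=x^{d-1}(1-x)$, and put $f:=(sp-\mu)/(p-\mu)$. The monodromy group contains a transposition and a $(d-1)$-cycle, so it is~$S_d$. For all but countably many $s\in\BC$ the orbit of $s=f(\infty)$ is infinite. Here $f(1)=1$ and $\delta=\{1,\infty\}=f^*\{1,s\}$. So condition (a) of Theorem \ref{Full} holds and (b) fails: the discriminants of the iterates are independent, and yet $G^\geom\not=W$. We have $\ell=\infty$ and $X\cap I=\BF_2\delta$ and $\beta=0$. By (\ref{Order}), $G^\geom$ is the group of all automorphisms whose local permutations at sibling vertices have equal signs.
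\end{Ex}

\begin{Ex}\label{ExThree}
\rm Both values $\beta=1$ and $\beta=3$ occur with $P$ infinite.

First take a cubic $f_0$ with a set $V_0$ of four critical values, and an unramified point $u$ above one of them. The $j$-invariant of the quadruple $f_0^{-1}(w)\cup\{u\}$ is a rational function of $w$ whose set of poles is~$V_0$. So for some $w\notin V_0$ there is a M\"obius transformation $A$ carrying $V_0$ to this quadruple. Then $f:=A\circ f_0$ has four critical values and $\delta$ is balanced. If $P$ is infinite, then $\beta=1$.

Next take a quartic $f_0$ with monodromy group $S_4$ and critical values $a_1,a_2,v,c$ of the types $(2),(2),(3),(2,2)$. Let $A$ carry $a_1,a_2$ to the two unramified points above~$a_1$, and $v$ to the unramified point above~$v$. For $f:=A\circ f_0$ the quotient $S_3$ of $G_1$ defines the unique $S_3$-covering branched with the orders $2,2,3$ at $Aa_1,Aa_2,Av$. This is the pullback under $f$ of the one branched at $Aa_1,Ac,Av$. So $\dim B\le1$. If $P$ is infinite, then $\beta=3$.

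In both constructions the cross ratio of the critical values is arbitrary, so $P$ is infinite for uncountably many choices.
\end{Ex}

\end{document}
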